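\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathfrak D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\HH}{\mathbb H}
\newcommand{\OX}{{\dot X}}
\newcommand{\FT}{\mathit{FT}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Iso}{Iso}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
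\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Isostokes hamiltonians for resonant connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fedorov gave a hamiltonian description of the isostokes deformations of
meromorphic $G$-connections on a curve, assuming that the leading terms are
regular semisimple. We remove this assumption. At an arbitrary connection all
isostokes deformations, including those that change the Newton polygon, are
generated by commuting hamiltonians, which are formal power series. We then
decide when holomorphic hamiltonians suffice. If the punctured curve is
hyperbolic, this happens exactly when, at each pole of allowed order $n$, the
adjoint connection has no slope strictly between $0$ and $n-1$. In all cases
there are generating hamiltonians that are Gevrey series and converge along
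the families of constant irregularity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Jimbo, Miwa and Ueno~\cite{JMU} showed how to deform an irregular singularity
of a connection while keeping the monodromy and the Stokes multipliers fixed.
Fedorov~\cite{F} calls such deformations \emph{isostokes}. Building on the
loop group approach of~\cite{BF}, he proves two theorems about them, for any
curve and any semisimple group. The first says that a first order deformation
is isostokes exactly when it is algebraically trivial away from the poles. The
second says that, on a symplectic extension of the moduli space, these
deformations are generated by hamiltonians that depend only on the
restrictions of the connection to formal discs. Both theorems require the
connection to be \emph{non-resonant}: its leading terms at the irregular
points must be regular semisimple.

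Later work relaxes this requirement by prescribing the shape of the formal
type. Boalch~\cite{Bo} constructs the isomonodromy connection over admissible
families of irregular types. Tau functions and hamiltonian or symplectic
descriptions are known for various degenerate formal types, see
\cite{BM,BS,Y,In}. In these settings the irregularity does not change.
Deformations in which it jumps have been studied for double poles with
coalescing eigenvalues~\cite{CDG,Sa,Co}, and unfoldings of rank two
singularities are studied in~\cite{Kl}. We know of no hamiltonian description
that accounts for all the isostokes directions at such a point.

We give one at every connection, with no condition on the formal type, and
with commuting hamiltonians (Theorem~\ref{thham}). Commuting hamiltonians were
asked for in~\cite[\S7]{F}; in the non-resonant case they are provided by the
momenta conjugate to the irregular type, see for example~\cite{Su}. At a
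resonant point the space of isostokes vectors jumps up, so algebraic isostokes
vector fields no longer suffice, and our hamiltonians are formal series. One
would like them to be holomorphic. Our main result, Theorem~\ref{thconv},
shows that this is impossible in general and gives a criterion in terms of
slopes. The criterion is necessary and sufficient unless the punctured curve
is $\C$ or $\C^\times$. Theorem~\ref{thgev} says what remains true when it
fails.

The duality argument in the proof of Theorem~\ref{thham} is that
of~\cite[\S6]{F}. It is related to the theorem of Pantev and To\"en~\cite{PT}
that restriction to the formal boundary is lagrangian. The finiteness
properties of spaces of formal connections, and their failure in families, are
discussed by Raskin~\cite{Ras}, following Babbitt and Varadarajan. Our
convergence proof adapts the compact perturbation method of Ramis~\cite{Ram}.
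Divergence is proved by a maximum principle in the parameter, which carries
Gevrey estimates from the non-resonant neighbours to the resonant connection.

The results are stated in \S\ref{smain}. In \S\ref{slocal} we construct the
space of formal types, and in \S\ref{sham} we prove Theorem~\ref{thham}. The
two parts of Theorem~\ref{thconv} are proved in \S\ref{sconv} and
\S\ref{sdiv}, and Theorem~\ref{thgev} in \S\ref{sgev}. Explicit examples are
given in \S\ref{sex}.

\section{Main results}\label{smain}

\subsection{Connections and their slopes}
Let $X$ be a connected smooth projective complex curve of genus $g$, let
$\D=\sum_1^l n_ix_i$ with $l\ge1$ and $n_i\ge1$, and put $\OX=X\setminus\D$.
Let $G$ be a connected semisimple group with Lie algebra $\fg$ and Killing
form $\langle\cdot,\cdot\rangle$. Put $N=\dim\fg$. A \emph{connection} is a
pair $(E,\nabla)$ consisting of a $G$-bundle on $X$ and a connection on it
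with poles bounded by $\D$. The leading coefficients are arbitrary and may
vanish.

At $x_i$ the induced connection on $\ad E$ has $N$ exponential factors. They
are polynomials in a root of $1/z$, where $z$ is a local coordinate. Their
degrees in $1/z$ lie in $[0,n_i-1]$ and will be called the \emph{slopes} at
$x_i$. Their sum is the \emph{irregularity} $\Irr_i$. A slope at $x_i$ is
\emph{intermediate} if it differs from $0$ and $n_i-1$. We denote by $\Irr'$
the sum of the intermediate slopes at all the points. Non-resonant connections
have $\Irr'=0$.

\subsection{Isostokes deformations}
\begin{convention}
The letter $R$ denotes a local Artin $\C$-algebra with maximal ideal $\fm$ and
residue field $\C$. We write $Y_R=R\otimes Y$ for a vector space $Y$.
Deformations keep $X$ and $\D$ fixed.
\end{convention}

\begin{definition}
A deformation of $(E,\nabla)$ over $R$ is \emph{isostokes} if its restriction
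to $\OX$ is algebraically isomorphic to the constant deformation. A tangent
vector at an $R$-point of the moduli space, that is, an extension to
$R[\epsilon]/\epsilon^2$, is \emph{isostokes} if its restriction to $\OX$ is
algebraically isomorphic to the trivial extension.
\end{definition}

For tangent vectors at closed points this is~\cite[Definition~1]{F}. The name
is justified for all formal types by the irregular Riemann--Hilbert
correspondence. Indeed, pass to a faithful representation of $G$ and forget
the action of $R$, so that a deformation becomes an ordinary meromorphic
connection. A horizontal holomorphic morphism between meromorphic connections
on a punctured disc is meromorphic if and only if it respects the Stokes
filtrations~\cite[Ch.~IV]{M2}. Meromorphic morphisms on $X$ are algebraic.
Hence a deformation is isostokes if and only if it has an analytic horizontal
trivialization on $\OX$ that preserves the Stokes filtrations. We shall not
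need this reformulation.

\begin{remark}
If a family over a polydisc $\Delta$ extends to a flat meromorphic connection
on $X\times\Delta$ with poles along $\D\times\Delta$, then its tangent vectors
are isostokes to all orders. Thus the definition includes all isomonodromic
deformations of the usual kind, admissible or not. At a resonant point it
includes more. The neighbouring connections may acquire new Stokes
multipliers, and these are not constrained.
\end{remark}

\subsection{Hamiltonian approach}
Fix a connection $(E,\nabla)$. We call $\D$ \emph{sufficient} for it if, for
each $i$, no non-zero formal horizontal section of $\ad E$ at $x_i$ vanishes
to order at least $n_i$. Such sections form a finite-dimensional space, so
every divisor becomes sufficient when the $n_i$ are increased. Increasing them
only adds deformations. \emph{From now on $\D$ is assumed to be sufficient.}

Choose a trivialization $\eta$ of $E|_\D$. We shall see that near
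$m=(E,\nabla,\eta)$ the moduli space of such triples is a symplectic manifold.
Let $M$ be a small coordinate polydisc centred at $m$, and let $\hat M$ be its
formal completion at $m$.

Restrict a deformation of $m$ to the formal disc at $x_i$, and consider it up
to the gauge transformations that preserve the level structure. The resulting
classes form a smooth formal Poisson scheme $\hat P_i$ of dimension
$(2n_i-1)N-\Irr_i$ (Proposition~\ref{prloc}). We obtain the \emph{formal type}
map
\[
 \FT:\hat M\to\hat P=\prod_i\hat P_i.
\]
Functions of the form $f\circ\FT$ are called \emph{local hamiltonians}. In
\S\ref{slocal} we construct coordinates $c_\alpha$ on $\hat P$ by an explicit
recursion. We call $h_\alpha=c_\alpha\circ\FT$ the \emph{basic hamiltonians}.

Write $v_H$ for the hamiltonian vector field of $H$. Let $\cI$ be the set of
vector fields on $\hat M$ that are isostokes at every $R$-point. Put
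\begin{equation}\label{eq:q}
 q=\sum_i\bigl((n_i-1)N-\Irr_i\bigr).
\end{equation}

\begin{theorem}\label{thham}
{\rm(a)} The map $\FT$ is Poisson, and the vector field of every local
hamiltonian is isostokes.

{\rm(b)} At every $R$-point of $\hat M$ the isostokes vectors are the
$R$-linear combinations of the $v_{h_\alpha}$. The set $\cI$ is the
$\cO(\hat M)$-module generated by the $v_{h_\alpha}$.

{\rm(c)} There are Poisson commuting local hamiltonians $H_1,\dots,H_q$ with
the following property. A deformation of $(E,\nabla)$ over $R$ is isostokes if
and only if it underlies the point $\exp(\sum t_kv_{H_k})\,m$ for some
$t_1,\dots,t_q\in\fm$. The $t_k$ are unique if $\ad E$ has no non-zero
algebraic horizontal section on $\OX$.
\end{theorem}

\subsection{Convergence of the hamiltonians}
Put $e(\OX)=N$ if $\OX\cong\C$, put $e(\OX)=\rk\fg$ if $\OX\cong\C^\times$,
and put $e(\OX)=0$ otherwise.

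\begin{theorem}\label{thconv}
{\rm(a)} If $\Irr'=0$, then the basic hamiltonians converge, and
$H_1,\dots,H_q$ can be chosen holomorphic. Moreover, at every point of $M$
near $m$ each isostokes vector is a linear combination of the $v_{h_\alpha}$.

{\rm(b)} If $\Irr'>e(\OX)$, then $\cI$ is not generated by holomorphic vector
fields, whether hamiltonian or not.
\end{theorem}

\begin{corollary}
Let $2g-2+l>0$. The isostokes vector fields at $m$ are generated by
holomorphic hamiltonians if and only if $\nabla$ has no intermediate slopes.
\end{corollary}

A series $\sum a_\mu t^\mu$ is \emph{Gevrey} if
$|a_\mu|\le K^{|\mu|+1}|\mu|!^{\,s}$ for some $K$ and $s$.

\begin{theorem}\label{thgev}
Let the slopes be arbitrary.

{\rm(a)} The basic hamiltonians are Gevrey series.

{\rm(b)} Let $(\Delta,0)\to(M,m)$ be a holomorphic map from a polydisc.
Suppose that for each $i$ one of the following holds:
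\begin{itemize}
\item[(i)] $\Irr_i$ is constant on $\Delta$;
\item[(ii)] for some integer $p$ with $0\le p<n_i$, the pole at $x_i$ has
order at most $p+1$ throughout $\Delta$, and each slope of $\nabla$ at $x_i$
is $0$ or $p$.
\end{itemize}
Then the pullbacks of $h_\alpha$ and of $v_{h_\alpha}$ to $\Delta$ converge.
If {\rm(i)} holds for all $i$, the resulting vectors are isostokes at every
point of $\Delta$ near $0$.
\end{theorem}

Case (i) covers the admissible families of all formal types. Case (ii) shows
that convergence along the original moduli space is retained when $\D$ has to
be increased to make it sufficient. We do not determine the optimal Gevrey
order. Nor do we decide the range $0<\Irr'\le e(\OX)$ on the two exceptional
curves, but the examples of \S\ref{sex} show that for $G=SL_2$ neither
threshold can be lowered.

\subsection{Dimensions}
If $\ad E$ has no algebraic horizontal sections on $\OX$, the isostokes first
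order deformations of $(E,\nabla)$ form a space of dimension $q$. In the
non-resonant case $\Irr_i=(n_i-1)(N-\rk\fg)$, and we recover the number
$(\deg\D-l)\rk\fg$ of~\cite{F}. In the resonant case $q$ is strictly larger.
The span of a set of vector fields can only drop under specialization. So
vector fields that are isostokes on the non-resonant locus cannot generate all
the deformations at such a point of its closure.

\section{The space of formal types}\label{slocal}

In this section we work at one point $x_i$ and omit the index. Choose a
holomorphic trivialization of $E$ near this point that extends $\eta$, and
write $\nabla=d+A_0$. Put
\[
 L=z^n\fg[[z]],\qquad V=z^{-n}\fg[[z]]\,dz,\qquad
 \nabla_A\xi=d\xi+[A,\xi],\qquad\nabla_0=\nabla_{A_0}.
\]
The gauge action is $\gamma\cdot A=\Ad_\gamma A-d\gamma\,\gamma^{-1}$. In
particular,
\begin{equation}\label{eq:gauge}
 \exp(\xi)\cdot A=A-\sum_{k\ge1}\frac{(\ad\xi)^{k-1}}{k!}\nabla_A\xi .
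\end{equation}

\subsection{A formal slice}
Let $A\in V$ be convergent. By Malgrange's index theorem~\cite{M1}, the
operator $z^n\nabla_A/dz$ on $\fg[[z]]$ has finite-dimensional kernel and
cokernel, and its index is $\Irr(A)-(n-1)N$. Hence, for $j\ge0$,
\begin{equation}\label{eq:index}
 \ind\bigl(\nabla_A:z^j\fg[[z]]\to V\bigr)=\Irr(A)-(n+j-1)N.
\end{equation}
This is a continuous map of linearly compact spaces. Its image is therefore
closed, and it contains $z^k\fg[[z]]\,dz$ for large $k$.

Sufficiency means that $\nabla_0$ is injective on $L$. Note that
$\nabla_0L\subset\fg[[z]]\,dz$. Choose a complement $C$ to $\nabla_0L$ in $V$
that consists of Laurent polynomials and contains $z^{-j}\fg\,dz$ for
$1\le j\le n$. Then $\dim C=(2n-1)N-\Irr$. Let $T:V\to L\oplus C$ be the
inverse of $\nabla_0\oplus\id$. It is continuous, again by linear compactness.
Let $\hat P$ be the completion of $C$ at $0$, and let $c_\alpha$ be linear
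coordinates on $C$. For $A\in V_R$ put
\[
 W_A=\{\xi\in\fg((z))_R:\ \nabla_A\xi\in V_R\}/L_R .
\]

\begin{proposition}\label{prloc}
Let $A\in A_0+\fm\otimes V$.

{\rm(a)} There are unique $\xi(A)\in\fm\otimes L$ and $c(A)\in\fm\otimes C$
such that $\exp(\xi(A))\cdot A=A_0+c(A)$.

{\rm(b)} The tangent module of $\hat P$ at $c(A)$ is $V_R/\nabla_AL_R$. The
pairing $\Res\langle\cdot,\cdot\rangle$ identifies the cotangent module with
$W_A$.

{\rm(c)} The formula $\{f,f'\}(A)=\Res\langle df,\nabla_Adf'\rangle$ defines a
Poisson structure on $\hat P$.
\end{proposition}

\begin{proof}
(a) Put $a=A-A_0$. By~\eqref{eq:gauge} the equation to be solved is
\begin{equation}\label{eq:rec}
 (\xi,c)=T\Bigl(a+\sum_{k\ge2}(\ad\xi)^{k-1}
 \Bigl(\frac a{(k-1)!}-\frac{\nabla_0\xi}{k!}\Bigr)\Bigr).
\end{equation}
It determines $(\xi,c)$ modulo the successive powers of $\fm$.

(b) By (a), $\hat P(R)$ is the quotient of $A_0+\fm\otimes V$ by the free
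action of $\exp(\fm\otimes L)$. Applying this to $R[\epsilon]/\epsilon^2$
gives the tangent module. The map $\nabla_A\oplus\id:L_R\oplus C_R\to V_R$ has
a continuous inverse, because it has one modulo $\fm$. So every $R$-linear
functional on $V_R$ that kills $\nabla_AL_R$ is continuous, and is given by
some $\xi\in\fg((z))_R/L_R$. Integration by parts shows that $\xi$ kills
$\nabla_AL_R$ exactly when $\xi\in W_A$.

(c) The expression is well defined on $W_A$ and gauge invariant, so it is a
function on $\hat P$. The same formula defines the affine Kac--Moody bracket
on polynomials in the Laurent coefficients of $A\in\fg((z))\,dz$, and on the
completion of this ring with respect to the degree in $A-A_0$. Each
homogeneous part of $c$ involves finitely many coefficients, since $T$ is
continuous. So functions on $\hat P$ extend to elements of this completion.
The coefficients of $z^{-j}dz$, $j>n$, are the equations of $V$ and are the
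hamiltonians of the action of $L$. Hence the extensions normalize the closed
ideal of $V$, and the Jacobi identity descends as in any hamiltonian
reduction.
\end{proof}

\subsection{Commuting functions}
Put $W=W_{A_0}$ and $U=\fg[[z]]/L\subset W$. In this subsection
$q=\dim W/U=(n-1)N-\Irr$ denotes the contribution of our point
to~\eqref{eq:q}.

\begin{lemma}\label{lemcomm}
There are commuting functions $f_1,\dots,f_q$ on $\hat P$ whose differentials
at $0$ form a basis of $W/U$. If the Poisson structure converges, they can be
chosen convergent.
\end{lemma}

\begin{proof}
Let $Z$ be the kernel of the skew form $\Res\langle\xi,\nabla_0\xi'\rangle$ on
$W$. By Proposition~\ref{prloc}(b), $\xi'\in Z$ means
$\nabla_0\xi'\in\nabla_0L$. So $Z$ is spanned by horizontal sections, and
$\dim Z\le N$. The space $\bar W=W/Z$ is symplectic of dimension
\[
 2k=2nN-(N+\Irr)-\dim Z.
\]
From $\dim Z\le N+\Irr$ we get
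\[
 q\le k\le nN-\dim Z.
\]
Thus the image of $U$ in $\bar W$ contains a subspace $\bar U$ of dimension
$k$.

Any such subspace has a lagrangian complement. Indeed, there is an orthogonal
decomposition $\bar W=S\oplus S'\oplus(Y\oplus Y^*)$ with $S,S'$ symplectic,
$Y,Y^*$ isotropic and $\bar U=S\oplus Y$. Then $\dim S=\dim S'$, and we take
the sum of $Y^*$ and the graph of an antisymplectic isomorphism $S'\to S$.

Let $\Lambda\subset W$ be the preimage of this complement. It is isotropic,
and $\Lambda+U=W$. Its subspaces $\Lambda\cap U$ and $Z$ have codimensions $q$
and $k\ge q$. So general vectors $\xi_1,\dots,\xi_q\in\Lambda$ are independent
both modulo $U$ and modulo $Z$.

Suppose that commuting $f_1,\dots,f_j$ with differentials $\xi_1,\dots,\xi_j$
have been found. Their hamiltonian fields commute and are independent at $0$,
so they are coordinate fields in some coordinate system. The covector
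$\xi_{j+1}$ vanishes on them. It is therefore the differential of a linear
function $f_{j+1}$ of the remaining coordinates, and $f_{j+1}$ commutes with
$f_1,\dots,f_j$. This argument works both formally and holomorphically.
\end{proof}

\section{Proof of Theorem~\ref{thham}}\label{sham}

\subsection{The tangent space}
As in~\cite[\S6]{F}, the deformations of $m$ are governed by the self-dual
complex
\[
 \cK=\bigl(\ad E(-\D)\xrightarrow{\ \nabla\ }\ad E\otimes\omega_X(\D)\bigr).
\]
Sufficiency gives $\HH^0(X,\cK)=0$, and then $\HH^2(X,\cK)=0$ by Serre
duality. The same vanishing holds at nearby points. The stack of triples is
algebraic, being a $G(\cO_\D)$-torsor over the stack of
connections~\cite[Proposition~1]{F}. An automorphism of a triple has constant
characteristic polynomial in a faithful representation and is the identity at
$x_1$. So the automorphism group is unipotent, with Lie algebra $\HH^0$. Hence
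near $m$ the stack is a smooth algebraic space, of dimension
$2(\deg\D+g-1)N$.

We trivialize the universal bundle holomorphically near $\{x_i\}\times M$,
compatibly with the level structure and with the choice made in
\S\ref{slocal}. This gives connection forms $A_i(t)$, $t\in M$, and
$\FT=(c(A_i))_i$.

Compute the tangent module $\HH^1$ at an $R$-point using $\OX$ and the formal
discs. A tangent vector is represented by a pair $(\xi,\beta)$, where
$\xi_i\in\fg((z))_R$ and $\beta$ is an algebraic $\ad E$-valued form on $\OX$
over $R$, such that
\[
 a_i:=\beta+\nabla\xi_i\in V_{i,R}.
\]
The coboundaries are the pairs $(\zeta+\phi,-\nabla\phi)$, where
$\zeta_i\in L_{i,R}$ and $\phi$ is a section of $\ad E$ on $\OX$. The
differential of $\FT$ sends $(\xi,\beta)$ to the classes of the $a_i$.

\subsection{The symplectic form}
Serre duality gives the non-degenerate skew form
\begin{equation}\label{eq:form}
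 \varpi\bigl((\xi,\beta),(\xi',\beta')\bigr)=\sum_i\Res\bigl(
 \langle\xi_i,\beta'\rangle-\langle\xi_i',\beta\rangle+
 \langle\xi_i,\nabla\xi_i'\rangle\bigr).
\end{equation}
Let us check that it is closed. Since $\OX$ is affine, the universal bundle on
$\OX\times\hat M$ can be identified with the constant one. Let $B$ be the
resulting family of connections on $E|_\OX$, and let $B_i$ be its connection
form at $x_i$. Then $A_i=\gamma_i^{-1}\cdot B_i$ for transition functions
$\gamma_i$. Let $\delta$ be the de Rham differential of $\hat M$, and put
$\vartheta_i=\delta\gamma_i\,\gamma_i^{-1}$. In the frame of $B$ a vector $u$
is represented by $(\vartheta(u),uB)$. The Maurer--Cartan equation gives
\[
 \varpi(u,u')=\sum_i\Bigl(-\bigl(\delta\Res\langle B_i,\vartheta_i\rangle
 \bigr)(u,u')+\Res\langle\vartheta_i(u),d\vartheta_i(u')\rangle\Bigr).
\]
The first term is exact. The second is closed because
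$\Res\langle\xi,d\xi'\rangle$ is a Lie algebra cocycle. Our conventions are
$\varpi(v_H,\cdot)=dH$ and $\{H,H'\}=\varpi(v_H,v_{H'})$.

\subsection{Isostokes vectors}\label{ssvec}
The vector $(\xi,\beta)$ is isostokes if and only if $\beta$ is $\nabla$-exact
on $\OX$. So the isostokes vectors are exactly the vectors $v_\xi=(\xi,0)$
with $\xi\in\bigoplus W_{A_i}$. By~\eqref{eq:form},
\begin{equation}\label{eq:dual}
 \varpi\bigl(v_\xi,(\xi',\beta')\bigr)=\sum_i\Res\langle\xi_i,a_i'\rangle .
\end{equation}
Together with Proposition~\ref{prloc}(b) this shows that
$v_{f\circ\FT}=v_{df}$. Consequently
\[
 \{f\circ\FT,f'\circ\FT\}=\sum_i\Res\langle df,\nabla_{A_i}df'\rangle
 =\{f,f'\}\circ\FT,
\]
which proves (a). The $dc_\alpha$ form a basis of $\bigoplus W_{A_i}$, which
gives the first statement of (b). The second follows because submodules of
finite $\cO(\hat M)$-modules are closed.

\subsection{The universal isostokes deformation}
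Let $\Iso(R)$ be the set of isomorphism classes of deformations of
$(E,\nabla)$ over $R$, equipped with an isomorphism with the constant
deformation on $\OX$. In terms of transition functions,
\[
 \Iso(R)=\prod_i\bigl\{\gamma\in\exp(\fm\otimes\fg((z))):
 \gamma^{-1}\cdot A_i(m)\in V_{i,R}\bigr\}\big/\exp(\fm\otimes\fg[[z]]).
\]
Let $I\subset\fm$ be an ideal with $I\fm=0$. This description shows that each
non-empty fibre of $\Iso(R)\to\Iso(R/I)$ is a torsor under
$I\otimes\bigoplus W_i/U_i$.

Let $f_1,\dots,f_q$ be the functions of Lemma~\ref{lemcomm} for all the points
together, and put $H_k=f_k\circ\FT$. These commute by (a). Their flows define
a family over $\C[[t_1,\dots,t_q]]$ in which $\partial_k=\partial/\partial
t_k$ maps to $v_{H_k}$. Thus
\[
 \vartheta(\partial_k)=df_k+\phi_k,\qquad\partial_kB=-\nabla\phi_k
\]
for sections $\phi_k$ of $\ad E$ on $\OX$, the first equality holding modulo
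the lattices $L_i$. The $\phi_k$ are unique at every finite order, since
$\HH^0=0$, so they are well-defined series in $t$.

Solve $\sum t_k(\partial_k\psi)\psi^{-1}=\sum t_k\phi_k$ with $\psi(0)=1$,
degree by degree, and change the identification over $\OX$ by $\psi$. After
this change $\sum t_k\phi_k=0$. Hence $\sum t_k\partial_kB=0$, so $B$ is
constant, and also $\phi_k(0)=0$. We obtain maps $\fm^{\oplus q}\to\Iso(R)$,
functorial in $R$, whose tangent map sends $\partial_k$ to the class of
$df_k$. This tangent map is bijective. By the torsor property and induction on
the length of $R$, all the maps $\fm^{\oplus q}\to\Iso(R)$ are bijective.
Finally, if there are no horizontal sections on $\OX$, an isostokes
deformation has only one trivialization there. This proves (c).\qed

\section{Convergence: proof of Theorem~\ref{thconv}(a)}\label{sconv}

\subsection{Gevrey spaces}
We return to the notation of \S\ref{slocal}. Let $0\le p<n$ be an integer such
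that $A_0$ has a pole of order at most $p+1$. For $\rho>0$ put
\[
 w_j=\rho^j/j!^{\,1/\max(p,1)},\qquad
 \cB_\rho=\Bigl\{\sum f_jz^j:\ \|f\|=\sum|f_j|w_j<\infty\Bigr\}.
\]
Since $w_{j+k}\le w_jw_k$, this is a Banach algebra. The bounded holomorphic
functions on any disc about $0$ embed in it continuously. Put
$\theta=z\,d/dz$ and
\[
 L_\rho=\{\xi\in L:\|\xi\|+\|z^p\theta\xi\|<\infty\},\quad
 V_\rho=z^{-p-1}(\fg\otimes\cB_\rho)\,dz,\quad C_p=C\cap V_\rho .
\]
Then $\dim C_p=(n+p)N-\Irr$. Let $\sigma$ be the sum of the slopes smaller
than $p$.

\begin{lemma}\label{lemfred}
For small $\rho$ the operator $\nabla_0:L_\rho\to V_\rho$ is Fredholm of index
$-\dim C_p-\sigma$. If $\sigma=0$, then
\begin{equation}\label{eq:iso}
 \nabla_A\oplus\id:L_\rho\oplus C_p\to V_\rho
\end{equation}
is an isomorphism for $A\in V_\rho$ near $A_0$. In this case $\xi(A)$ and
$c(A)$, restricted to $V_\rho$, are the Taylor series of holomorphic maps to
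$L_\rho$ and $C_p$.
\end{lemma}

\begin{proof}
Multiplied by $z^{p+1}/dz$, the operator becomes $z^p\theta+\ad b(z)$, where
$b=z^{p+1}A_0/dz$.

Let $p\ge1$. Identify $\cB_\rho$ with $\ell^1$ by the basis $z^j/w_j$, and let
$S$ be the shift. Since $jw_{j+p}/w_j\to\rho^p$, the operator
$z^p\theta-\rho^pS^p$ is compact. Since $w_{j+1}/w_j\to0$, multiplication by
$z$ is compact. So on $\fg\otimes\cB_\rho$ our operator is a compact
perturbation of $\rho^pS^p+\ad b(0)$. The scalar operator $\rho^pS^p+\lambda$
is invertible for $|\lambda|>\rho^p$ and has index $-p$ for $\lambda=0$. Let
$\nu$ be the algebraic multiplicity of the eigenvalue $0$ of $\ad b(0)$. For
small $\rho$ the index is then $-p\nu$ on $\fg\otimes\cB_\rho$, and
$-p\nu-nN$ on $L_\rho$. The number of slopes equal to $p$ is the number
$N-\nu$ of non-zero eigenvalues of the leading term. So
$\Irr=p(N-\nu)+\sigma$, and $p\nu+nN=\dim C_p+\sigma$.

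Let $p=0$. Then $\theta:L_\rho\to\fg\otimes\cB_\rho$ has index $-nN$, the
inclusion of $L_\rho$ is compact, and $\Irr=0$. The formula follows again.

Suppose that $\sigma=0$. For $A=A_0$ the map~\eqref{eq:iso} has index zero,
and it is injective because it is so on formal series. Hence it is an
isomorphism, and it remains one for nearby $A$. The series~\eqref{eq:gauge}
defines a holomorphic map $L_\rho\times V_\rho\to V_\rho$. By the implicit
function theorem the equation $\exp(\xi)\cdot A=A_0+c$ has a holomorphic
solution $(\xi,c)$. Its Taylor series is the formal solution, by uniqueness in
Proposition~\ref{prloc}(a).
\end{proof}

\subsection{End of the proof}
Suppose that $\Irr'=0$, and take $p=n-1$ at each point. The map
$t\mapsto A(t)$ from $M$ to $V_\rho$ is holomorphic, so the $h_\alpha$
converge by Lemma~\ref{lemfred}.

At $A=A_0+c$ the functional $dc_\alpha$ is a component of the inverse
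of~\eqref{eq:iso}. It is thus given by a series
$\xi_\alpha=\sum_{j\ge0}\xi_{\alpha,j}(c)z^{n-1-j}$, whose coefficients are
holomorphic near $c=0$ and are uniformly $O(w_j)$. Therefore $\xi_\alpha$ is
holomorphic in $(c,z)$ for $z\ne0$. The bracket $\{c_\alpha,c_{\alpha'}\}$ is
the Taylor series of
\[
 \frac1{2\pi\sqrt{-1}}\oint\langle\xi_\alpha,
 \nabla_{A_0+c}\,\xi_{\alpha'}\rangle,
\]
so it converges. By Lemma~\ref{lemcomm} the $H_k$ can be chosen holomorphic.

Finally, let $t$ be near $m$. The map $dc:V_\rho\to C$ at $A(t)$ is onto. It
kills $\nabla_{A(t)}L_\rho$, because it does so formally in $t$.
By~\eqref{eq:iso} the $dc_\alpha$ span the annihilator of this subspace, which
contains $W_{A(t)}$. The description of isostokes vectors in \S\ref{ssvec} and
formula~\eqref{eq:dual} hold at $t$ as well, and the last assertion
follows.\qed

\section{Divergence: proof of Theorem~\ref{thconv}(b)}\label{sdiv}

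In this section $p=n-1$ at each point.

\subsection{A maximum principle}
\begin{lemma}\label{lemmax}
Let $p\ge1$. Let $b(t,z)$ and $f(t,z)$ be $\fg$-valued holomorphic germs at
the origin, where $t=(t_1,\dots,t_s)$, and suppose that $b(t,0)$ is regular
semisimple for general $t$. Let $\xi=\sum_{j\ge n}\xi_j(t)z^j$, with
$\xi_j\in\fg[[t]]$, satisfy
\begin{equation}\label{eq:ode}
 z^p\theta\xi+[b,\xi]=f.
\end{equation}
Then all $\xi_j$ converge on a common polydisc $\Delta$, and for all small
$\rho$ we have $\xi(t,\cdot)\in L_\rho$ for every $t\in\Delta$.
\end{lemma}

\begin{proof}
For regular semisimple $b$, let $\Pi$ be the projection onto the kernel of
$\ad b$ along its image. Let $J$ be the inverse of $\ad b$ on the image,
extended by zero on the kernel. Both are polynomials in $b$ divided by powers
of the discriminant. Let $\chi(t)\not\equiv0$ be the discriminant of $b(t,0)$.
Then $\Pi$ and $J$ are power series in $z$ whose entries have coefficients in
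$\cO(\Delta)[1/\chi]$, for a small polydisc $\Delta$.

Apply $\Pi$ and $J$ to~\eqref{eq:ode}, working over $\C[[t]][1/\chi]$. We get
$\Pi\theta\xi=z^{-p}\Pi f$ and $(1-\Pi)\xi=J(f-z^p\theta\xi)$. In particular,
$z^{-p}\Pi f$ is a power series without constant term. With
$\theta^{-1}z^j=z^j/j$ we obtain
\begin{equation}\label{eq:fix}
 \xi=F\xi+\theta^{-1}(z^{-p}\Pi f)+Jf,\qquad
 F\xi=\theta^{-1}\bigl((\theta\Pi)\xi\bigr)-Jz^p\theta\xi .
\end{equation}
The operator $F$ raises the order in $z$. So~\eqref{eq:fix} is a recursion,
and it shows that $\xi_j\in\fg\otimes\cO(\Delta)[1/\chi]$.

Make a linear change of the variables $t$ and shrink $\Delta$, so that near
$\bar\Delta$ the function $\chi$ is a unit times a Weierstrass polynomial in
$t_1$, with no zeros on the face $\Gamma=\bar\Delta\cap\{|t_1|=r_1\}$. Here
$r_1$ is the first radius of $\Delta$. Write $\xi_j=y/\chi^k$ with $y$
holomorphic. Since $\xi_j$ is a formal power series, the remainder of the
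Weierstrass division of $y$ by $\chi^k$ has zero Taylor series, and so it
vanishes. Hence $\xi_j$ is holomorphic near $\bar\Delta$.

For $t$ in the compact set $\Gamma$, the functions $\Pi$, $J$, $f$ and
$z^{-p}\Pi f$ are holomorphic and bounded on a fixed disc in $z$. In
$\cB_\rho$ we have $\|\theta^{-1}\|\le1$, $\|\theta\Pi\|=O(\rho)$,
$\|J\|=O(1)$ and $\|z^p\theta\|\le\rho^p$. So there is $\rho_0$ such that
$\|F\|\le1/2$ on $\fg\otimes\cB_{\rho_0}$, uniformly on $\Gamma$. Therefore
\[
 |\xi_j(t)|\le K\rho_0^{-j}j!^{\,1/p}\qquad(t\in\Gamma).
\]
By the maximum principle in $t_1$ the same bound holds on $\Delta$. Any
$\rho<\rho_0$ will do.
\end{proof}

\subsection{General points of $M$}
Let $L^{an}\subset L$ and $V^{an}\subset V$ be the subspaces of convergent
series. The following lemma makes no assumption on the monodromy of $\nabla$.

\begin{lemma}\label{lemgen}
For $t$ in a dense open subset of $M$ the following hold.

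{\rm(a)} The map $T_tM\to\bigoplus V_i^{an}/\nabla_{A_i(t)}L_i^{an}$,
$u\mapsto(uA_i)$, has cokernel of dimension $e(\OX)$.

{\rm(b)} The leading coefficients of the $A_i(t)$ are regular semisimple,
provided that $n_1\ge3$ in the case $\OX\cong\C$.
\end{lemma}

\begin{proof}
(a) Let $\cL$ be the local system of horizontal sections of $\ad E$ on $\OX$.
By GAGA we may compute in the analytic topology, where $\cK|_\OX$ is a
resolution of $\cL$. At every point $t$ we have an exact sequence
\[
 \bigoplus H^0(\cK_{x_i})\to H^1_c(\OX,\cL)\to T_tM\to
 \bigoplus H^1(\cK_{x_i})\to H^2_c(\OX,\cL)\to0,
\]
where the stalk $\cK_{x_i}$ is the complex $L_i^{an}\to V_i^{an}$. At $t=m$
the first term vanishes by sufficiency, so $H^1_c(\OX,\cL)\to T_mM$ is
injective. Its transpose under Serre and Poincar\'e duality is the restriction
$T_mM\to H^1(\OX,\cL)$, which is therefore surjective.

This restriction is the differential of the monodromy map. The group
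$\pi_1(\OX)$ is free of rank $k=2g+l-1$. It follows that the map
$M\times G\to G^k$, given by monodromy and conjugation, is a submersion near
$(m,1)$. The centralizer in $\fg$ of a general $k$-tuple has dimension $N$ for
$k=0$, dimension $\rk\fg$ for $k=1$, and dimension $0$ for $k\ge2$. So for
general $t$ we have $\dim H^2_c(\OX,\cL)=\dim H^0(\OX,\cL)=e(\OX)$.

(b) It suffices to show that the leading coefficient at $x_i$, as a map
$M\to\fg$, is a submersion at some point. The cokernel of its differential is
$\HH^2$ of the complex $\ad E(-\D)\to\ad E\otimes\omega_X(\D-x_i)$. This is
dual to the space of horizontal sections of $\ad E(x_i-\D)$. If $l\ge2$, that
space vanishes at $m$, by sufficiency at another point. If $g\ge1$, it
vanishes for general $t$ by the proof of (a).

There remains $\OX\cong\C$ with $n=n_1\ge3$. The image of the Kodaira--Spencer
map $T_tM\to H^1(\ad E)$ is the kernel of
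$\nabla:H^1(\ad E)\to H^1(\ad E(n-2))$. For general $t$ the splitting type of
$\ad E$ is locally constant. Since $\ad E$ is a direct summand of
$\mathrm{End}(\ad E)$, the Kodaira--Spencer map then vanishes. So
$h^1(\ad E)\le h^1(\ad E(n-2))$, which on the projective line forces
$h^1(\ad E)=0$. By duality $\ad E(-2)$ has no sections, and neither has
$\ad E(1-n)$.
\end{proof}

\subsection{End of the proof}
Suppose that $\Irr'>e(\OX)$ and that $\cI$ is generated by holomorphic vector
fields. If $\OX\cong\C$, then $\Irr'>N$ forces $n_1\ge3$, so
Lemma~\ref{lemgen}(b) applies.

Consider the coherent sheaf of holomorphic vector fields that are
$\varpi$-orthogonal to the generators of $\cI$. Let $u_1,\dots,u_k$ generate
it near $m$. By Theorem~\ref{thham}(b) the generic rank of $\cI$ is at most
$\dim\hat P$. So at a general point the $u_j$ span a subspace of codimension
at most $\dim\hat P$.

We have $dh_\alpha(u_j)=\varpi(v_{h_\alpha},u_j)=0$ on $\hat M$. By
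Proposition~\ref{prloc}(b), for each $i$ and $j$ the equation
$\nabla_{A_i(t)}\xi=u_jA_i$ has a solution $\xi\in L_i[[t]]$; the solutions at
finite orders are unique, hence compatible. We claim that for small $\rho$ and
all $t$ near $m$
\begin{equation}\label{eq:killed}
 (u_jA_i)(t)\in\nabla_{A_i(t)}L_{i,\rho}.
\end{equation}
For $n_i\ge2$ this follows from Lemmas~\ref{lemmax} and~\ref{lemgen}(b). For
$n_i=1$ we use the isomorphism~\eqref{eq:iso}: the $C$-component of $u_jA_i$
is holomorphic in $t$ and has zero Taylor series.

Fix such a $\rho$, small enough for Lemma~\ref{lemfred} as well. Then take a
general $t$ close to $m$, and consider
\[
 \Phi:T_tM\to Q=\bigoplus_iV_{i,\rho}/\nabla_{A_i(t)}L_{i,\rho}.
\]
The Fredholm index is locally constant, so Lemma~\ref{lemfred} gives
$\dim Q\ge\dim\hat P+\Irr'$. By~\eqref{eq:killed} the rank of $\Phi$ is at
most $\dim\hat P$. The subspace $V^{an}$ is dense in $V_\rho$, and
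$L^{an}\subset L_\rho$. So the finite-dimensional space $Q$ is a quotient of
$\bigoplus V_i^{an}/\nabla_{A_i(t)}L_i^{an}$, and by Lemma~\ref{lemgen}(a) the
cokernel of $\Phi$ has dimension at most $e(\OX)$. These three inequalities
give $\Irr'\le e(\OX)$, a contradiction.\qed

\section{Proof of Theorem~\ref{thgev}}\label{sgev}

We again work at one point.

\subsection{Gevrey estimates}
The argument is of the type used for Maillet's theorem. Identify $V$ with
$\fg[[z]]$ by multiplication by $z^n/dz$. For $0<\rho\le1$ and $k\ge0$ put
\[
 |f|_k=\sum_j|f_j|\,\frac{\rho^{j+k}}{(j+k)!^{\,N}} .
\]
These norms decrease with $k$, and
\begin{equation}\label{eq:norms}
 |ff'|_{k+k'}\le|f|_k|f'|_{k'},\qquad|zf|_k=|f|_{k+1},\qquad
 |\theta^sf|_{k+1}\le\rho|f|_k\quad(0\le s\le N).
\end{equation}
Say that an operator $F$ has \emph{finite loss} if
$|Ff|_{k+\kappa}\le K|f|_k$ for all $k$, with $\kappa$ and $K$ independent of
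$k$. Sums and composites of such operators have finite loss. So do
differential operators with meromorphic coefficients, on series of
sufficiently high order.

We claim that $T$ has finite loss for small $\rho$. By the cyclic vector lemma
over $\C\{z\}[1/z]$, the system $\nabla_0\xi=f$ is equivalent to
\[
 Py=F_1f,\qquad\xi=F_2y+F_3f.
\]
Here the $F_j$ are differential operators with meromorphic coefficients, and
$P=P_0(\theta)+z\sum_{s=0}^Nl_s(z)\theta^s$ is a scalar operator with
$P_0\ne0$ and convergent $l_s$. On series of high order $P_0(\theta)$ has an
inverse that is bounded uniformly in $k$ and $\rho$. By~\eqref{eq:norms} the
norm of $P-P_0(\theta)$ is $O(\rho)$, uniformly in $k$. A Neumann series now
shows that $T$ has finite loss on $z^j\fg[[z]]$ for some large $j$.

It remains to treat finitely many polynomials $f$. Write $Tf=(\xi,c)$, and let
$\xi'$ be a sufficiently long truncation of $\xi$. Then
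$\nabla_0(\xi-\xi')=f-c-\nabla_0\xi'$ is convergent and lies in
$z^j\fg[[z]]$. So $|\xi|_\kappa<\infty$ for some $\kappa$. Since
$|\xi|_{k+\kappa+j}\le|\xi|_\kappa|z^j|_k$, and similarly for $c$, the claim
follows.

Now substitute $a=A(t)-A_0=\sum_{\mu\ne0}a_\mu t^\mu$ into~\eqref{eq:rec}. The
term of degree $s$ in~\eqref{eq:rec} comes from an $s$-linear map $Q_s$, and
there are $K$ and $\kappa\ge1$ with
\[
 |Q_s(y_1,\dots,y_s)|_{k_1+\dots+k_s+\kappa}\le K^s\prod_j|y_j|_{k_j}.
\]
Put $k(\mu)=\kappa(2|\mu|-1)$. If $\mu=\mu_1+\dots+\mu_s$ with $s\ge2$ and all
$\mu_j\ne0$, then $\sum k(\mu_j)+\kappa\le k(\mu)$. The series
$\bar a=\sum|a_\mu|_0t^\mu$ converges. By induction on $|\mu|$, the series
$\sum(|\xi_\mu|_{k(\mu)}+|c_\mu|_{k(\mu)})t^\mu$ is majorized by the solution
of
\[
 y=K\bar a+\sum_{s\ge2}K^s(y+\bar a)^s,\qquad y(0)=0,
\]
which converges by the implicit function theorem. The $c_\mu$ are polynomials
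of bounded degree, so $|c_\mu|\le K_1^{|\mu|}|\mu|!^{\,2\kappa N}$ for some
$K_1$. This proves (a).

\subsection{Families of constant irregularity}
To prove (b) it suffices to show that $c$ and $dc$ converge along $\Delta$,
the latter when evaluated on holomorphic families in $V$. Assume (i). Below,
$R$ runs over the Artin quotients of $\cO_{\Delta,0}$.

We claim that for each $j\ge n$ there is $k=k(j)$, independent of $R$, with
\begin{equation}\label{eq:det}
 (z^k\fg[[z]]\,dz)_R\subset\nabla_A(z^j\fg[[z]])_R .
\end{equation}
By~\eqref{eq:index} the index of $\nabla_{A(t)}:z^j\fg[[z]]\to V$ is a
constant $-r$. Let $r_k(t)$ be the dimension of the cokernel of the truncated
map
\begin{equation}\label{eq:trunc}
 \nabla_{A(t)}:z^j\fg[[z]]\to V/z^k\fg[[z]]\,dz .
\end{equation}
This map is given by a finite matrix, holomorphic in $t$. For each $t$ we have
$r_k(t)\ge r$ when $k$ is large. The analytic sets $\{r_k\ge r\}$ increase and
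cover $\Delta$, so by Baire's theorem they equal $\Delta$ for large $k$. At
$t=0$ the full operator is injective, so $r_k(0)\le r$. Hence near $0$ the
cokernel of~\eqref{eq:trunc} is a vector bundle of rank $r$. Over $R$ the full
cokernel is free of rank $r$ and maps onto the truncated one. So they
coincide, which is~\eqref{eq:det}.

Put $k_1=k(n)$. The elements of $W_A$ then have poles of order at most $k_1$.
Put $j=n+k_1$ and choose $k=k(j)\ge k_1$. The finite-dimensional implicit
function theorem gives a polynomial $\zeta(t)\in L$ and an element
$c'(t)\in C$, holomorphic in $t$ and vanishing at $0$, such that
\[
 \exp(\zeta)\cdot A=A_0+c'+a',\qquad a'(t)\in z^k\fg[[z]]\,dz .
\]
Put $A^\lambda=A_0+c'+\lambda a'$ for $\lambda\in\C$. The two truncated maps
that we use, for $(n,k_1)$ and $(j,k)$, do not depend on $\lambda$, and for
$\lambda=1$ they are conjugate to those of $A$. So~\eqref{eq:det} holds for
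$A^\lambda$ in both cases. In particular $a'=\nabla_{A^\lambda}\zeta^\lambda$
with $\zeta^\lambda\in(z^j\fg[[z]])_R$.

Over $R$, both $c(A^\lambda)$ and $dc_\alpha(A^\lambda)$ are polynomial in
$\lambda$. By gauge invariance their derivatives in $\lambda$ are $0$ and
$-[\zeta^\lambda,dc_\alpha]$ respectively. The latter lies in $L_R$, so it is
zero in $W_{A^\lambda}$. Therefore
\[
 c(A)=c',\qquad dc_\alpha(A)=\exp(-\ad\zeta)\,dc_\alpha(A_0+c').
\]
The chosen basis of $C$ is a holomorphic frame of the truncated cokernel
bundle for $(n,k_1)$, and the $dc_\alpha(A_0+c')$ form the dual frame. So $c$
and $dc_\alpha$ converge. The sum of $dc_\alpha$ at $t$ has a pole of order at
most $k_1$ and lies in $W_{A(t)}$. By \S\ref{ssvec} the corresponding vector
is isostokes.

\subsection{Families with smaller poles}
Assume (ii). By Lemma~\ref{lemfred}, $\xi(A(t))\in L_\rho$ and $c(A(t))$ are
holomorphic. Let $a(t)\in V$ be a holomorphic family of germs. By gauge
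invariance, $dc(a)$ is the $C$-component of $\exp(\ad\xi)a$ in the
decomposition $V=\nabla_{A_0+c}L\oplus C$. The polar part of $\exp(\ad\xi)a$
lies in $C$. The remaining part is a holomorphic family in $V_{\rho'}$ for
every $\rho'<\rho$. Inverting~\eqref{eq:iso} for $\rho'$, we see that $dc(a)$
is holomorphic in $t$.\qed

\section{Explicit examples}\label{sex}

Let $G=SL_2$, and let $\mathsf e,\mathsf h,\mathsf f$ be the standard basis of
$\fg$.

\subsection{A divergent hamiltonian}
Take $n=3$ and $A_0=\frac12\mathsf h\,z^{-2}dz$. The slopes are $1,1,0$, and
the slope $1$ is intermediate. We may take for $C$ the span of the polar parts
and of $\mathsf e\,dz$, $\mathsf f\,dz$, $\mathsf h\,dz$, $z\mathsf h\,dz$.
Consider
\[
 A=\tfrac12\mathsf h\,(z^{-2}+tz^{-3})\,dz+sz\,\mathsf e\,dz .
\]
The gauge transformations $\exp(z^3\C[[z]]\mathsf e)$ act on $A$ by
translations. So the coefficient of $\mathsf e\,dz$ in $c(A)$ is $s\mu_1(t)$,
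where $\mu_0=1$, the $\mu_k$ tend to zero $t$-adically, and
\[
 t\mu_k+\mu_{k+1}+(k+3)\mu_{k+2}=0 .
\]
Solving for the ratios $\mu_{k+1}/\mu_k$ gives
\[
 -\mu_1=\cfrac t{1-\cfrac{3t}{1-\cfrac{4t}{1-\cdots}}}
 =t+3t^2+21t^3+\cdots .
\]
The coefficient of $t^{k+1}$ is at least $(k+2)!/2$, so the series diverges.

\subsection{The exceptional curves}
In the two examples below the rank two formal connection at the irregular
point has non-integral slope, so it is irreducible. Hence $\ad E$ has no
formal horizontal sections there. The map $\xi\mapsto v_\xi$ is then
injective, and $\cI$ is a subbundle of rank $\dim\hat P$.

On $\OX=\C$ take the Airy connection $d+(\mathsf e+x\mathsf f)\,dx$ with
$\D=3(\infty)$. Its slopes are $\frac32,\frac32,0$, so $\Irr'=3=e(\OX)$. We
have $\dim M=\dim\hat P=12$, and $\cI$ is the whole tangent module.

On $\OX=\C^\times$ take $d+(\mathsf e\,z^{-2}+\mathsf f\,z^{-1})\,dz$ with
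$\D=2(0)+(\infty)$. The slopes at $0$ are $\frac12,\frac12,0$, so
$\Irr'=1=e(\OX)$. The residue at $\infty$ is nilpotent, so $\D$ is sufficient.
Now $\dim M=12$ and $\dim\hat P=11$. The determinant of the residue at
$\infty$ is a Casimir function on $\hat P$ with non-zero differential, and its
pullback to $M$ is holomorphic. So $\cI$ is the kernel of the differential of
this pullback.

In both cases $\cI$ is generated by holomorphic vector fields. Thus the strict
inequality in Theorem~\ref{thconv}(b) is needed on both exceptional curves.

\end{document}
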